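\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CY}{\mathcal CY}
\newcommand{\bB}{\mathbf B}
\newcommand{\dist}{\operatorname{dist}}

\title[Partial regularity of harmonic maps to CAT(1) spaces]{Partial regularity of harmonic maps from polyhedra to CAT(1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study energy minimizing maps from an $n$-dimensional Riemannian polyhedron with a Dini continuous metric into an arbitrary CAT(1) space, with no restriction on the image. We prove that such a map is H\"older continuous outside a closed set of dimension at most $n-3$, and locally Lipschitz outside the union of this set and the $(n-2)$-skeleton. The dimension bound is sharp. The target need not be locally compact, and none of the constants depend on it. If the image lies in a ball of radius less than $\pi/2$, the singular set is empty and the estimates are also independent of the energy.
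\end{abstract}

\section{Introduction}

Harmonic maps are the critical points of the Dirichlet energy. Their use in geometry rests on their regularity, which in turn depends on the curvature of the target. For non-positively curved (NPC) metric spaces, Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} showed that energy minimizers from a Riemannian manifold are locally Lipschitz. Polyhedral domains were treated by Eells--Fuglede \cite{EF} and Daskalopoulos--Mese \cite{DM}, among others.

Once positive curvature is allowed, minimizers may be discontinuous. For a compact smooth target, Schoen and Uhlenbeck \cite{SU} proved that the singular set has codimension at least three. For a CAT(1) target, the regularity theorems known to us rule out singularities by confining the image to a small ball. Breiner, Fraser, Huang, Mese, Sargent and Zhang \cite{BFHMSZ} consider polyhedra with Lipschitz metrics and balls of radius less than $\pi/4$. They prove H\"older continuity, and Lipschitz continuity off the $(n-2)$-skeleton. For balls of radius less than $\pi/2$, Fuglede \cite{F} proves H\"older continuity on polyhedra. Lipschitz continuity for such balls is due to Serbinowski \cite{Se} and Zhang--Zhong--Zhu \cite{ZZZ} on manifolds, and to Gennaioli \cite{Ge}, building on \cite{GGZZ}, on RCD spaces.

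The purpose of this paper is to remove the hypothesis on the image. In the following statements, $X$ is an admissible complex of dimension $n\ge2$ with a Dini continuous Riemannian metric $g$, the set $\Omega\subset X$ is open, and $(Y,d)$ is any CAT(1) space. Definitions are given in Sections \ref{spaces} and \ref{sobolev}.

\begin{theorem}[Partial Regularity]\label{main}
Let $f:\Omega\to Y$ be an energy minimizing map. There is a relatively closed set $S\subset\Omega$ with the following properties.
\begin{enumerate}
\item The map $f$ is locally H\"older continuous on $\Omega\setminus S$, with exponent depending only on $(X,g)$. It is locally Lipschitz on $\Omega\setminus(S\cup X^{(n-2)})$.
\item The set $S$ is empty if $n=2$ and discrete if $n=3$. For $n\geq3$ its Hausdorff dimension is at most $n-3$. More precisely, if $K\subset\Omega$ is compact, $\beta>0$ and $0<r<1$, then $S\cap K$ is covered by $Cr^{3-n-\beta}$ balls of radius $r$. The constant $C$ depends only on $(X,g)$, $\beta$, $\dist(K,X\setminus\Omega)$ and the total energy of $f$.
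\item $|\nabla f|\in L^p_{\mathrm{loc}}(\Omega\setminus X^{(n-2)})$ for every $p<3$.
\end{enumerate}
\end{theorem}

The first item rests on a small energy theorem that is uniform over all CAT(1) spaces. Set
\[
\theta(x,r)=r^{2-n}\int_{B_x(r)}|\nabla f|_g^2\,d\mu_g .
\]

\begin{theorem}[Small Energy Regularity]\label{eps}
There are $\varepsilon,\gamma,C>0$, depending only on $(X,g)$, such that the following holds. If $f:\Omega\to Y$ is energy minimizing, $B_x(r)\subset\Omega$, $r\le1$ and $\theta(x,r)\le\varepsilon$, then
\[
d(f(y),f(y'))\le C\,\theta(x,r)^{1/2}\Big(\frac{|y-y'|}{r}\Big)^{\gamma}\quad\text{for all }y,y'\in B_x(r/2).
\]
If $B_x(r)$ does not meet $X^{(n-2)}$, the same estimate holds with exponent $1$.
\end{theorem}

For maps into a ball we obtain the following.

\begin{theorem}[Full Regularity]\label{ball}
Let $f:\Omega\to Y$ be energy minimizing, with image in the closed ball of radius $\tau<\pi/2$ about $P\in Y$. Then $S=\emptyset$. If $B_x(r)\subset\Omega$ and $r\le1$, then
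\[
d(f(y),f(y'))\le C\Big(\frac{|y-y'|}{r}\Big)^{\gamma}\quad\text{for all }y,y'\in B_x(r/2),
\]
where $\gamma$ is as in Theorem \ref{eps} and $C$ depends only on $(X,g)$ and $\tau$. The exponent may be taken to be $1$ if $B_x(r)$ does not meet $X^{(n-2)}$.

If instead $\tau=\pi/2$ and $\Omega$ is connected, then either $S=\emptyset$ or $d(f,P)=\pi/2$ almost everywhere.
\end{theorem}

\begin{remark}
The map $(x',x'')\mapsto x'/|x'|$ from $\R^3\times\R^{n-3}$ to $\Sp^2$ is locally minimizing, by \cite{BCL} and Fubini's theorem. So neither the dimension $n-3$ nor the range $p<3$ can be improved. The equator map \cite{JK} shows that the radius $\pi/2$ is sharp. Even for real valued functions, Lipschitz continuity can fail on $X^{(n-2)}$, for instance at a cone point of angle greater than $2\pi$. It can also fail for merely continuous coefficients \cite{JMV}.
\end{remark}

A closed ball of radius less than $\pi/2$ in $Y$ is itself a CAT(1) space, so Theorem \ref{ball} applies to the minimizers of \cite{BFHMSZ}. It improves Theorems 1.1 and 1.2(1) of that paper in three ways: the radius is optimal, the metric need only be Dini continuous, and the constants do not involve the energy. When $g$ is Lipschitz, Theorem \ref{main} also makes the bound of \cite[Theorem 1.2(2)]{BFHMSZ} on the H\"older exponent available near every point outside $S$, because $f$ has small image there.

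A compact geodesic space with a local upper curvature bound becomes CAT(1) after its metric is multiplied by a large constant; see \cite[II.4.16]{BH}. This gives the following.

\begin{corollary}
Theorem \ref{main} holds when $Y$ is a compact, geodesic, locally CAT(1) space, with $C$ now depending also on $Y$.
\end{corollary}

To our knowledge, Theorems \ref{main} and \ref{eps} are new for CAT(1) targets even when the domain is a Euclidean ball. For smooth compact targets, partial H\"older regularity on Alexandrov domains is due to Lin \cite{Li1}, and Lipschitz continuity on the regular set to Ge--Jiang--Zhang \cite{GJZ}. For smooth domains and targets, the covering estimate and the $L^p$ bound are due to Cheeger--Naber \cite{CN}. In that setting Naber--Valtorta \cite{NV} also prove that $S$ is rectifiable with locally finite $(n-3)$-measure. We do not prove this here.

The classical proofs embed the target in Euclidean space and use the compactness of minimizers \cite{SU,Lu}. Our target may have no such embedding and no local compactness. As in \cite{BFHMSZ}, we regard $Y$ as the unit sphere of the NPC cone $\CY$. We show that the harmonic replacement in $\CY$ of a map with small energy stays uniformly close to $Y$, so that it can be projected to a competitor. This is in the spirit of \cite{SU} and of the work of Brezis--Nirenberg \cite{BN} on harmonic extensions. We never pass to a limit map. Instead, an explicit competitor shows that a minimizer which is almost invariant along an $(n-2)$-plane has small energy. The competitor is a version of the dipole of \cite{BCL}, and the study of concentration along such planes follows Lin \cite{Li2}. The final covering argument adapts that of \cite{CN} to polyhedra.

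Sections \ref{spaces} and \ref{sobolev} describe the spaces and collect the results we quote. Section \ref{mono} contains the monotonicity formula. We prove Theorem \ref{eps} in Section \ref{holder}, Theorem \ref{ball} in Section \ref{balls}, and Theorem \ref{main} in Section \ref{singular}.

\section{Domain and target spaces}\label{spaces}

\subsection{Admissible complexes and local models}

Let $X$ be a finite connected simplicial complex of dimension $n\ge2$. We assume that $X$ is \emph{admissible}. This means that every simplex $A$ lies in an $n$-simplex, and that any two $n$-simplices containing $A$ are joined by a chain of $n$-simplices containing $A$ in which neighbors share an $(n-1)$-face. The regularity statements are local, so they extend to the convex cell complexes of \cite{DM,BFHMSZ} by subdivision. A given point off the $(n-2)$-skeleton can be kept off the $(n-2)$-skeleton of the subdivision.

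Give each simplex the Euclidean metric with unit edges. We write $|x-y|$ for the resulting length metric and $B_x(r)$ for its open balls. The notation $B_y(\sigma)\prec B_x(r)$ means that $|x-y|+\sigma\le r$.

A \emph{Dini continuous Riemannian metric} $g$ consists of a Riemannian metric on each closed $n$-simplex. These agree on common faces, and on each simplex they satisfy
\[
\lambda^2|\xi|^2\le g(\xi,\xi)\le\lambda^{-2}|\xi|^2,\qquad |g(x)-g(y)|\le\omega(|x-y|),
\]
where $0<\lambda\le1$ and $\int_0^1\omega(t)\,t^{-1}dt<\infty$. Simplices are convex, so we may take $\omega$ nondecreasing and subadditive. A constant is \emph{structural} if it depends only on $X$, $\lambda$ and $\omega$. Unless we say otherwise, $c$ and $C$ denote positive structural constants that may change from line to line.

The \emph{carrier} of $x$ is the open simplex containing $x$. Let $R(x)$ be the distance from $x$ to the union of the closed simplices that do not contain $x$. Then $B_x(R(x))$ is a ball about the vertex of a polyhedral cone, the \emph{local model} at $x$. If the carrier has dimension $k$, then
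\begin{equation}\label{Rbound}
R(x)\ge c\,\dist(x,X^{(k-1)}),
\end{equation}
with the convention $\dist(x,X^{(-1)})=1$. Indeed, a simplex not containing $x$ omits a vertex of the carrier. The barycentric coordinate of that vertex is a Lipschitz function on $X$ which vanishes on the simplex and is at least $c\dist(x,X^{(k-1)})$ at $x$.

Let $g_x$ be the flat metric on the local model which equals $g(x)$ on each $n$-simplex containing $x$. Let $\bB_x(r)$ be the $g_x$-ball of radius $r$ about $x$, so that
\[
B_x(\lambda r)\subset\bB_x(r)\subset B_x(r/\lambda).
\]
Fix $L=100\lambda^{-2}$. We call the pair $(x,r)$ \emph{conical} if
\[
Lr\le\min\{1,\,R(x),\,\dist(x,X\setminus\Omega)\}.
\]

The next lemma passes from balls in local models to arbitrary balls. The idea comes from \cite[Proposition 4.3]{DM}.

\begin{lemma}\label{chain}
Let $\nu$ be a finite measure on a ball $B\subset X$ of radius at most $1$, and let $0\le b\le n$ and $M\ge1$. Suppose that
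\begin{equation}\label{chaineq}
\sigma^{-b}\nu(B_x(\sigma))\le M\rho^{-b}\nu(B_x(\rho))\quad\text{for all }0<\sigma\le\rho
\end{equation}
whenever $M\rho\le R(x)$ and $B_x(M\rho)\prec B$. Then \eqref{chaineq} holds whenever $B_x(\rho)\prec B$, with a larger constant depending only on $M$ and $X$.
\end{lemma}

\begin{proof}
If $\sigma\ge t\rho$, the inequality is trivial with constant $t^{-n}$. We use induction on the dimension $k$ of the carrier of $x$. Put $s=\dist(x,X^{(k-1)})$.

If $\rho\le4s$, then by \eqref{Rbound} the hypothesis applies at the radius $c\rho/M$, and the claim follows. This settles $k=0$. If $\rho>4s$, let $x'$ be a point of $X^{(k-1)}$ nearest to $x$. For $s\le\sigma\le\rho/4$ we have $B_x(\sigma)\subset B_{x'}(2\sigma)$ and $B_{x'}(\rho/2)\prec B_x(\rho)$, so the claim follows from the inductive hypothesis at $x'$. For $\sigma<s$, first pass from $\sigma$ to $s$ using the case already treated.
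\end{proof}

\subsection{CAT(1) spaces and the cone over $Y$}

A CAT(1) space is a complete geodesic space in which triangles of perimeter less than $2\pi$ are no thicker than their comparison triangles in $\Sp^2$. The cone $\CY$ consists of the pairs $[P,t]$ with $P\in Y$ and $t\ge0$, all pairs with $t=0$ being identified to a vertex. Its distance is
\[
D^2([P,t],[Q,s])=t^2+s^2-2ts\cos\min\{d(P,Q),\pi\}.
\]
It is a complete NPC space \cite[II.3.14]{BH}. For $p=[P,t]$ write $|p|=t$ and $sp=[P,st]$. We identify $Y$ with $\{|p|=1\}$. The projection $\Pi p=|p|^{-1}p$ satisfies
\begin{equation}\label{proj}
|p|\,|q|\,D^2(\Pi p,\Pi q)\le D^2(p,q).
\end{equation}

Set $\langle p,q\rangle=\frac12(|p|^2+|q|^2-D^2(p,q))$, and let $p+q$ be twice the midpoint of $p$ and $q$. The triangle formed by $p$, $q$ and the vertex is flat, so
\begin{equation}\label{normsum}
|p+q|^2=|p|^2+2\langle p,q\rangle+|q|^2 .
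\end{equation}

\begin{lemma}\label{conelemma}
For $P,P',Q\in Y$ and $s,s'\ge0$,
\begin{align*}
D^2(P+sQ,P'+s'Q)\le{}& D^2(P,P')+(s-s')^2\\
&+2(s-s')\big(\langle P,Q\rangle-\langle P',Q\rangle\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of $p$ and $p'$. The NPC inequality
\[
D^2(m,q)\le\tfrac12D^2(p,q)+\tfrac12D^2(p',q)-\tfrac14D^2(p,p')
\]
is an equality when $q$ is the vertex. Subtracting that equality gives $\langle p+p',q\rangle\ge\langle p,q\rangle+\langle p',q\rangle$. Using this in both arguments,
\[
\langle P+sQ,P'+s'Q\rangle\ge\langle P,P'\rangle+s\langle P',Q\rangle+s'\langle P,Q\rangle+ss'.
\]
The lemma follows from this and \eqref{normsum}.
\end{proof}

\section{Sobolev space and the energy density}\label{sobolev}

\subsection{Energy minimizing maps}

We use the Sobolev maps of Korevaar--Schoen \cite{KS}, extended to complexes as in \cite{EF,DM}. A map is in $W^{1,2}$ if it is so on each $n$-simplex and its traces agree on common $(n-1)$-faces.

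A $W^{1,2}$ map $u$ into an NPC space has, at almost every point, a nonnegative symmetric bilinear form $\pi_u$ \cite[Theorem 2.3.2]{KS}. The quantity $|\partial_\xi u|=\pi_u(\xi,\xi)^{1/2}$ is the speed of $u$ along almost every line in the direction $\xi$, and $|\nabla u|_g^2$ is the $g$-trace of $\pi_u$. In particular, inequalities between distances pass to directional derivatives. We freely use bi-Lipschitz changes of variables, restriction to almost every slice, and the gluing of maps with equal traces.

Curves in $Y$ have the same speed for $d$ and for $D$. Hence a map into $Y$ is locally $W^{1,2}$ for $d$ exactly when it is so for $D$, and the directional derivatives agree. (To see that $d(u,P)$ is locally square integrable, apply the Poincar\'e inequality to its truncations.) We therefore treat maps into $Y$ as maps into $\CY$.

Write $E^u_g[U]=\int_U|\nabla u|^2_g\,d\mu_g$, and write $E^u_x[U]$ for the energy with respect to $g_x$.

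\begin{definition}
A map $f\in W^{1,2}(\Omega,Y)$ is \emph{energy minimizing} if $E_g^f[U]\le E_g^v[U]$ whenever $U\Subset\Omega$ is open and $v\in W^{1,2}(\Omega,Y)$ equals $f$ almost everywhere outside $U$.
\end{definition}

From now on $f$ denotes such a map. If $(x,r)$ is conical and $U\subset B_x(r/\lambda)$, then for $v$ as above
\begin{equation}\label{almostmin}
E^f_x[U]\le(1+C\omega(r))E^v_x[U].
\end{equation}

\subsection{Inequalities on the domain}

Balls of radius $\sigma\le1$ have measure comparable to $\sigma^n$, and an admissible complex supports a Poincar\'e inequality. We use the following standard consequences; see \cite[Chapters 5 and 9]{EF}, \cite[Chapter 8]{BB} and \cite[Chapter 9]{HKST}. They hold with structural constants for $g$ and for each $g_x$. Subharmonic and superharmonic are meant in the weak sense.

\begin{itemize}
\item[(P)] If $u\in W^{1,2}(B_x(\sigma),\CY)$, then for some value $q$ of $u$,
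\[
\int_{B_x(\sigma)}D^2(u,q)\le C\sigma^2\int_{B_x(\sigma)}|\nabla u|^2.
\]
The same inequality holds for real valued $u$. It also holds on $\bB_x(\sigma)$, which is the image of $B_x(\sigma)$ under a uniformly bi-Lipschitz radial map.
\item[(S)] If $u\ge0$ is subharmonic in $B_x(\sigma)$, then
\[
\sup_{B_x(\sigma/2)}u^2\le C\sigma^{-n}\int_{B_x(\sigma)}u^2.
\]
\item[(H)] There is a structural $p_0\in(0,1]$ such that, if $u\ge0$ is superharmonic in $B_x(2\sigma)$, then
\[
\sigma^{-n}\int_{B_x(\sigma)}u^{p_0}\le C\big(\inf_{B_x(\sigma)}u\big)^{p_0}.
\]
\end{itemize}

Suppose that $u\ge0$ is bounded and subharmonic in $B_x(t)$, and that for every $\sigma\le t$ it vanishes on a subset of $B_x(\sigma)$ of measure at least $c\sigma^n$. Apply (H) to $\sup_{B_x(2\sigma)}u-u$ and iterate. This gives a structural $\beta_0>0$ with
\begin{equation}\label{growth}
\sup_{B_x(\sigma)}u\le C(\sigma/t)^{\beta_0}\sup_{B_x(t)}u .
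\end{equation}

\subsection{Harmonic maps into the cone}

Let $(x,r)$ be conical. There is a unique map $h:\bB_x(r)\to\CY$ which minimizes $E_x$ among maps with the same trace as $f$. We call it the \emph{harmonic replacement} of $f$. We quote the following facts about minimizers from a flat local model into an NPC space; see \cite{DM}, and also \cite{EF} and \cite[Section 2]{GS}.

\begin{itemize}
\item[(N1)] The map $h$ is continuous in the interior, and it is Lipschitz near $x$ if $x\notin X^{(n-2)}$.
\item[(N2)] For every $q\in\CY$, $\Delta D^2(h,q)\ge2|\nabla h|^2$ weakly.
\item[(N3)] Put $E(\sigma)=E_x^h[\bB_x(\sigma)]$ and $N(\sigma)=\int_{\partial\bB_x(\sigma)}|\partial_rh|^2$, where $\partial_r$ is the unit radial field. Then $E'=(n-2)E/\sigma+2N$ for almost every $\sigma$.
\end{itemize}

By (N2) with $q$ the vertex and the maximum principle, $|h|\le1$.

The Lipschitz estimate for Dini metrics requires monotonicity with constant exactly one. We derive it from (N1) by means of a functional of Weiss type \cite{W}.

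\begin{lemma}\label{hdecay}
There is a structural $\gamma\in(0,\frac12]$ such that $\sigma^{-b}E(\sigma)$ is nondecreasing on $(0,r]$ for $b=n-2+4\gamma$. If $x\notin X^{(n-2)}$, the same is true for $b=n$.
\end{lemma}

\begin{proof}
For $q\in\CY$ let $I(\sigma)$ and $J(\sigma)$ be the integrals of $D^2(h,q)$ and $\partial_rD^2(h,q)$ over $\partial\bB_x(\sigma)$. By (N2) and the Cauchy--Schwarz inequality, for almost every $\sigma$,
\begin{equation}\label{EIJ}
2E\le J\le2\sqrt{IN},\qquad I'=(n-1)I/\sigma+J.
\end{equation}
For almost every $\sigma$ this holds simultaneously for all $q$ in a countable dense subset of the image of $h$. Integration along rays gives
\[
\sigma I(\sigma)\le C\int_{\bB_x(\sigma)}\big(D^2(h,q)+\sigma^2|\nabla h|^2\big).
\]
If $E(\sigma)>0$, then by (P) we can choose $q$ in that subset with $I(\sigma)\le C\sigma E(\sigma)$. Thus $E^2\le IN\le C\sigma EN$, so $N\ge cE/\sigma$. The first assertion follows from (N3).

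Now let $x\notin X^{(n-2)}$ and $q=h(x)$. Put $H=\sigma^{-n-1}I$ and $W=\sigma^{-n}E-H$. By (N1), both are bounded near $0$. By (N3) and \eqref{EIJ},
\begin{align*}
W'&=2\sigma^{-n}\big(N-J/\sigma+I/\sigma^2\big)+\sigma^{-n-1}(J-2E)\\
&\ge\sigma^{-n-1}(J-2E)\ge0,\\
H'&=\sigma^{-n-1}(J-2E)+2W/\sigma\le W'+2W/\sigma.
\end{align*}
Suppose that $W(\sigma_1)<0$ for some $\sigma_1$. Then $(H-W)'\le2W(\sigma_1)/\sigma$ on $(0,\sigma_1)$, so $H-W$ is unbounded near $0$, a contradiction. Hence $I\le\sigma E$. Now \eqref{EIJ} gives $N\ge E/\sigma$, and (N3) gives $E'\ge nE/\sigma$.
\end{proof}

\section{A monotonicity formula}\label{mono}

In this section we bound $\theta$ at small scales and control the radial derivative of $f$. On the local model at $x$, let $\partial_{y-x}$ denote the derivative along the vector field $y\mapsto y-x$, and put
\[
\Psi(x,\sigma)=\sigma^{-n}\int_{B_x(\sigma)}|\partial_{y-x}f|^2\,dy .
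\]

\begin{lemma}\label{monolemma}
If $(x,r)$ is conical, then
\[
\sup_{\sigma\le r}\theta(x,\sigma)+\sum_{j=0}^\infty\Psi(x,2^{-j}r)\le C\theta(x,Lr).
\]
\end{lemma}

\begin{proof}
For $\sigma\le r/\lambda$ let $E(\sigma)=E^f_x[\bB_x(\sigma)]$. Write $E'=N+T$, where $N$ and $T$ are the radial and tangential energies of $f$ on $\partial\bB_x(\sigma)$.

Suppose that $n\ge3$. For almost every $\sigma$, the extension of $f|_{\partial\bB_x(\sigma)}$ which is constant on rays is a competitor with energy $\sigma T/(n-2)$. Comparing $g$ with $g_x$ as in \eqref{almostmin}, we get
\[
T\ge(1-C\omega(\sigma))(n-2)E/\sigma .
\]
This inequality is trivial for $n=2$. In all cases, therefore,
\[
(\sigma^{2-n}E)'\ge\sigma^{2-n}N-C\frac{\omega(\sigma)}{\sigma}\,\sigma^{2-n}E .
\]
By the Dini condition the integrating factor is bounded above and below, so
\[
\sigma^{2-n}E(\sigma)+\int_\sigma^{r/\lambda}t^{2-n}N(t)\,dt\le C\theta(x,Lr).
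\]
This bounds $\theta(x,\sigma)$ for $\sigma\le r$. Letting $\sigma\to0$, it also bounds
\[
\int_{B_x(r)}|y-x|^{-n}|\partial_{y-x}f|^2\,dy .
\]
The sum in the lemma is at most twice this integral.
\end{proof}

Lemma \ref{chain} with $b=n-2$ now gives the following.

\begin{corollary}\label{morrey}
Let $B_x(r)\subset\Omega$ and $r\le1$. Then $\theta(x,\sigma)\le C\theta(x,r)$ for all $\sigma\le r$. Consequently $\theta(y,\sigma)\le C\theta(x,r)$ whenever $B_y(\sigma)\prec B_x(7r/8)$.
\end{corollary}

\section{H\"older and Lipschitz regularity}\label{holder}

This section is devoted to Theorem \ref{eps}. The main point is that the harmonic replacement stays near $Y$ all the way up to the boundary, although $f$ is not yet known to be continuous.

\begin{lemma}\label{close}
There are structural $a,\varepsilon_1>0$ with the following property. Let $(x,r)$ be conical, and suppose that $\vartheta=\theta(x,Lr)\le\varepsilon_1$. Then the harmonic replacement $h$ of $f$ on $\bB=\bB_x(r)$ satisfies
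\[
|h|\ge1-C\vartheta^{2a}\ge\tfrac12\quad\text{in }\bB.
\]
\end{lemma}

\begin{proof}
We may assume $\vartheta>0$. Fix $y\in\bB$. Let $z\in\partial\bB$ be a boundary point nearest to $y$, and let $s=|y-z|\le r/\lambda$. For a number $M\ge4$ to be chosen, put
\[
t=\min\{Ms,\,4r/\lambda\}\ge4s.
\]
For $\sigma\le t$, the set $B_z(\sigma)\setminus\bB$ contains a ball of radius $c\sigma$ centered on the ray from $x$ through $z$. Hence
\begin{equation}\label{exterior}
\mu_g(B_z(\sigma)\setminus\bB)\ge c\sigma^n .
\end{equation}

By Corollary \ref{morrey}, $\theta(z,t)\le C\vartheta$. By (P) there is $Q\in Y$ with $\int_{B_z(t)}D^2(f,Q)\le Ct^n\vartheta$. Let $0\le\chi\le1$ be supported in $B_z(t)$, with $\chi=1$ on $B_z(t/2)$ and $|\nabla\chi|\le C/t$. Put $\psi=\chi D^2(f,Q)$. Since $D(f,Q)\le2$,
\[
\int\psi^2+t^2\int|\nabla\psi|^2\le Ct^n\vartheta .
\]

Let $\phi\ge0$ be the $g_x$-harmonic function in $\bB$ with the same trace as $\psi$. Its energy is at most that of $\psi$. Extend $\phi-\psi$ by zero outside $\bB$. By \eqref{exterior} and (P),
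\[
\int_{B_z(t)}(\phi-\psi)^2\le Ct^n\vartheta .
\]
Since $B_y(s)\subset\bB\cap B_z(t)$, (S) gives
\[
\phi(y)\le C(t/s)^{n/2}\vartheta^{1/2}\le CM^{n/2}\vartheta^{1/2}.
\]

Next consider $u=(D^2(h,Q)-\phi)_+$. By (N2) it is subharmonic in $\bB$. It satisfies $0\le u\le4$, and its trace vanishes on $\partial\bB\cap B_z(t/2)$. If $t=4r/\lambda$, then $\chi=1$ on all of $\overline\bB$, and $u=0$ by the maximum principle. Otherwise $t=Ms$. In that case the extension of $u$ by zero is subharmonic in $B_z(t/2)$, and \eqref{growth} and \eqref{exterior} give $u(y)\le CM^{-\beta_0}$. In both cases
\[
(1-|h(y)|)^2\le D^2(h(y),Q)\le C\big(M^{n/2}\vartheta^{1/2}+M^{-\beta_0}\big).
\]
Take $M=\vartheta^{-1/(2n)}$ and $4a=\min\{1/4,\,\beta_0/(2n)\}$, and choose $\varepsilon_1$ small.
\end{proof}

\begin{lemma}\label{compare}
Under the hypotheses of Lemma \ref{close}, with norms and measure taken in $g_x$,
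\[
\int_{\bB}\big(|\nabla f|-|\nabla h|\big)^2\le C\big(\vartheta^{a}+\omega(r)\big)^2E^f_x[\bB].
\]
\end{lemma}

\begin{proof}
All energies in this proof are taken over $\bB$, and $E=E^f_x\ge E^h_x$. By Lemma \ref{close}, $\Pi h$ is a $W^{1,2}$ map into $Y$ with the same trace as $f$. By minimality and \eqref{proj}, $E^f_g\le E_g^{\Pi h}\le(1+C\vartheta^{2a})E^h_g$. Thus
\begin{equation}\label{gdiff}
E^f_g-E^h_g\le C\vartheta^{2a}E.
\end{equation}

Let $\mathrm{Av}$ denote $n$ times the average over $g_x$-unit vectors $\xi$, so that $|\nabla u|^2=\mathrm{Av}\,|\partial_\xi u|^2$. Set
\[
G=\int_\bB\mathrm{Av}\,\big(|\partial_\xi f|-|\partial_\xi h|\big)^2.
\]
By the triangle inequality for the $L^2$ norm in $\xi$, the integral in the lemma is at most $G$.

Let $m$ be the pointwise midpoint of $f$ and $h$ in $\CY$. The distance in an NPC space is convex, so $|\partial_\xi m|\le\frac12(|\partial_\xi f|+|\partial_\xi h|)$. It follows that
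\[
E^h_x\le E^m_x\le\tfrac12(E^f_x+E^h_x)-\tfrac14G,
\]
and hence $G\le2(E^f_x-E^h_x)$.

The difference $E^u_x-E^u_g$ is the integral of $\pi_u$ paired with a tensor of size at most $C\omega(r)$ that does not depend on $u$. All norms on the space of quadratic forms are equivalent, so
\[
|\pi_f-\pi_h|\le C\,\mathrm{Av}\,\big||\partial_\xi f|^2-|\partial_\xi h|^2\big|.
\]
By the Cauchy--Schwarz inequality, $\int_\bB|\pi_f-\pi_h|\le CG^{1/2}E^{1/2}$. Together with \eqref{gdiff}, this yields
\[
G\le C\vartheta^{2a}E+C\omega(r)G^{1/2}E^{1/2},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps}]
Let $(y,s)$ be conical with $\theta(y,Ls)\le\varepsilon_1$, and let $b$ be an exponent for which Lemma \ref{hdecay} holds at $y$. Put
\[
e_b(s)=\big(s^{-b}E^f_y[\bB_y(s)]\big)^{1/2}.
\]
The harmonic replacement on $\bB_y(s)$ has no more $g_y$-energy than $f$. Lemmas \ref{hdecay} and \ref{compare} and the triangle inequality in $L^2(\bB_y(s/2))$ therefore give
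\begin{equation}\label{step}
e_b(s/2)\le\big(1+C\theta(y,Ls)^a+C\omega(s)\big)\,e_b(s).
\end{equation}

First take $b=n-2+4\gamma$. Let $M\ge L$ be a large structural constant, and suppose that $M\rho\le R(y)$ and $B_y(M\rho)\prec B_x(7r/8)$. For every $s\le\rho$ the pair $(y,s)$ is conical and $s\le1/M$. Also $\theta(y,Ls)\le C\varepsilon$ by Corollary \ref{morrey}. If $\varepsilon$ is small and $M$ is large, the factor in \eqref{step} is at most $2^\gamma$. Iteration from $s=\lambda\rho$ verifies the hypothesis of Lemma \ref{chain} for the energy measure of $f$, with exponent $n-2+2\gamma$. We conclude that
\begin{equation}\label{decay}
\theta(y,\sigma)\le C(\sigma/r)^{2\gamma}\theta(x,r)\quad\text{whenever }B_y(\sigma)\prec B_x(3r/4).
\end{equation}

Now suppose that $B_x(r)$ does not meet $X^{(n-2)}$. Then \eqref{step} holds with $b=n$. If $M\rho\le R(y)$ and $B_y(M\rho)\prec B_x(3r/4)$, then by \eqref{decay} and the Dini condition
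\[
\sum_{j\ge0}\big(\theta(y,2^{-j}Ls)^a+\omega(2^{-j}s)\big)\le C\quad\text{for }s\le\rho .
\]
The product of the factors in \eqref{step} is therefore bounded. Lemma \ref{chain} with $b=n$ gives
\begin{equation}\label{decay2}
\theta(y,\sigma)\le C(\sigma/r)^{2}\theta(x,r)\quad\text{whenever }B_y(\sigma)\prec B_x(5r/8).
\end{equation}

Morrey's growth lemma, which follows from (P) by summing over dyadic balls (cf.\ \cite[Lemma 4.1]{DM}), turns \eqref{decay} and \eqref{decay2} into the asserted estimates for the distance $D$. After decreasing $\varepsilon$, the $D$-oscillation of $f$ on $B_x(r/2)$ is at most $1$. In this range $d\le\frac\pi2D$, and the theorem follows.
\end{proof}

With $\varepsilon$ now fixed, we make the following definition, modeled on \cite{CN}.

\begin{definition}
The \emph{regularity scale} $r_f(x)$ is the supremum of the radii $\rho\le1$ such that $B_x(\rho)\subset\Omega$ and $\theta(y,\sigma)\le\varepsilon$ for all $B_y(\sigma)\prec B_x(\rho)$. It is zero if there is no such radius. The \emph{singular set} is $S=\{x\in\Omega:r_f(x)=0\}$.
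\end{definition}

We have $r_f(y)\ge r_f(x)-|x-y|$, so $S$ is relatively closed. By \eqref{decay}, if $B_x(r)\subset\Omega$ and $r\le1$, then
\begin{equation}\label{rf}
\theta(x,r)\le\varepsilon\quad\Longrightarrow\quad r_f(x)\ge cr .
\end{equation}

\section{Maps into balls}\label{balls}

Here we prove Theorem \ref{ball}. For maps with small image, the following inequality is due to Serbinowski \cite{Se} and Fuglede \cite{F}. The cone gives a short proof in general.

\begin{lemma}\label{super}
Let $P\in Y$ and $\varphi=\langle f,P\rangle=\cos\min\{d(f,P),\pi\}$. For every Lipschitz $\eta\ge0$ with compact support in $\Omega$,
\[
\int\eta\,\varphi\,|\nabla f|^2_g\,d\mu_g\le\int g(\nabla\eta,\nabla\varphi)\,d\mu_g.
\]
\end{lemma}

\begin{proof}
For small $t>0$ let $v=f+t\eta P$. By \eqref{normsum} and Lemma \ref{conelemma},
\begin{gather*}
|v|^2=1+2t\eta\varphi+t^2\eta^2,\\
|\nabla v|_g^2\le|\nabla f|_g^2+2t\,g(\nabla\eta,\nabla\varphi)+t^2|\nabla\eta|_g^2 .
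\end{gather*}
The map $\Pi v$ is a competitor for $f$, and $|\nabla\Pi v|_g\le|\nabla v|_g/|v|$ by \eqref{proj}. The lemma is the term of first order in $t$ in the resulting energy inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
We find a scale with small energy by the method of Giaquinta--Hildebrandt \cite{GH}. The function $\varphi$ satisfies $\cos\tau\le\varphi\le1$, so it is superharmonic by Lemma \ref{super}.

Fix $y\in B_x(r/2)$ and put $m(\rho)=\inf_{B_y(\rho)}\varphi$. For $\rho\le r/4$ let $u=\varphi-m(2\rho)$, so that $0\le u\le1$ on $B_y(2\rho)$. Let $\eta$ be a cutoff function supported in $B_y(\rho)$, with $\eta=1$ on $B_y(\rho/2)$ and $|\nabla\eta|\le C/\rho$. Testing the superharmonicity of $u$ with $\eta^2/(u+k)$, where $k>0$, gives
\[
\int\eta^2\frac{|\nabla u|^2}{(u+k)^2}\le4\int|\nabla\eta|^2\le C\rho^{n-2}.
\]
Apply Lemma \ref{super} to $\eta^2$, use the Cauchy--Schwarz inequality, and let $k\to0$. We obtain
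\[
\cos\tau\int\eta^2|\nabla f|^2\le2\int\eta|\nabla\eta||\nabla u|\le C\rho^{n-2}\Big(\rho^{-n}\int_{B_y(\rho)}u^2\Big)^{1/2}.
\]
Since $u^2\le u^{p_0}$, (H) implies that
\[
\theta(y,\rho/2)\le\frac{C}{\cos\tau}\big(m(\rho)-m(2\rho)\big)^{p_0/2}.
\]

The function $m$ is monotone with values in $[0,1]$. Among any $N$ consecutive dyadic radii, one therefore has $m(\rho)-m(2\rho)\le1/N$. Taking $N$ large in terms of $\tau$, we find a radius $\sigma\in[c(\tau)r,\,r/8]$ with $\theta(y,\sigma)\le\varepsilon$. Hence $y\notin S$ by \eqref{rf}, and Theorem \ref{eps} gives the estimates when $|y-y'|<c(\tau)r/2$. For the remaining pairs they follow from $d(f(y),f(y'))\le\pi$.

If $\tau=\pi/2$, then $\varphi$ is nonnegative and superharmonic. By (H), it either vanishes identically or is locally bounded below by a positive constant. In the second case the first part applies locally.
\end{proof}

In particular, $S$ is exactly the set of points near which $f$ has no continuous representative.

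\section{The singular set}\label{singular}

It remains to estimate the size of $S$. Until the proof of Theorem \ref{main} we assume that $n\ge3$.

\subsection{Almost invariant maps}

The following proposition takes the place of the compactness theorem for minimizers.

\begin{proposition}\label{invariant}
For every $\Lambda\ge1$ there are $\delta,\kappa\in(0,1)$, depending only on $\Lambda$ and structural constants, with the following property. Let $(x,\sigma)$ be conical, with $\sigma\le\delta$ and $\theta(x,L\sigma)\le\Lambda$. Let $V$ be an $(n-2)$-dimensional linear space tangent to the carrier of $x$, and suppose that
\[
\sigma^{2-n}\int_{B_x(\sigma)}|\partial_vf|^2\le\delta\quad\text{for all unit vectors }v\in V.
\]
Then $r_f(x)\ge\kappa\sigma$.
\end{proposition}

\begin{proof}
We use two parameters $\ell,\eta\in(0,1/4)$. At the end we choose $\ell$ in terms of $\Lambda$, and then $\eta$ in terms of $\Lambda$ and $\ell$. The symbol $o(1)$ denotes a quantity which tends to zero with $\eta$ when $\Lambda$ and $\ell$ are fixed, uniformly in $f$, $Y$, $x$, $\sigma$ and $V$. The constants $C$ do not depend on $\ell$.

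\smallskip\noindent\emph{Step 1: Choice of scale.}
By Lemma \ref{monolemma}, there is $j\le C\Lambda/\eta$ such that $s=2^{-j}\sigma$ satisfies $\Psi(x,s)\le\eta$. Choose $\delta$ so small, in terms of $\eta$ and $\Lambda$, that $\omega(\delta)\le\eta^2$ and $2^{(n-2)j}\delta\le\eta$ for all such $j$.

With the metric $g_x$, the local model at $x$ is an isometric product $V\times Z$, where $Z$ is a two-dimensional cone made of a bounded number of flat sectors. The link of $Z$ is connected. Indeed, by admissibility, removing the $(n-2)$-plane $V$ does not disconnect the local model.

Rescale $g_x$ so that the length $\lambda s/6$ becomes $1$. Write points as $(z,w)\in V\times Z$, and let $E$ denote energy in this flat metric. The set $U=\{|z|<4,\ |w|<4\}$ lies in $B_x(s)$, and $E^f[U]\le C\Lambda$. Let $W$ be the vector field $(0,w)$. It differs from the radial field $(z,w)$ by $(z,0)$, so
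\begin{equation}\label{smallderiv}
\int_U\big(|\nabla_zf|^2+|\partial_Wf|^2\big)=o(1).
\end{equation}
By \eqref{almostmin}, every competitor $v$ which equals $f$ outside $U$ satisfies
\begin{equation}\label{am2}
E^f[U]\le(1+C\eta^2)E^v[U].
\end{equation}

\smallskip\noindent\emph{Step 2: The energy away from $V$ is small.}
Let $\chi(z)\ge0$ be smooth and compactly supported in $\{|z|<4\}$, with $\chi=1$ for $|z|\le3$. Let $\zeta$ be smooth, nonincreasing, constant near $0$ and compactly supported in $[0,4)$, with $\zeta'=-1$ on $[\ell/4,3]$. Put $\xi=\chi(z)\zeta(|w|)W$.

For small $t$, the map $\Phi_t=\mathrm{id}+t\xi$ is a bi-Lipschitz homeomorphism of $U$ which preserves each wedge of the local model. A change of variables gives
\[
E^{f\circ\Phi_t^{-1}}[U]=E^f[U]+t\int_U\Big(|\nabla f|^2\operatorname{div}\xi-2\sum_i\pi_f(\nabla_{e_i}\xi,e_i)\Big)+O(t^2),
\]
where $(e_i)$ is an orthonormal frame and the error depends only on $\Lambda$ and $\ell$. Taking $t=\pm\eta$ in \eqref{am2}, we see that the integral is $o(1)$. Its integrand equals
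\[
\chi\zeta'|w|\,|\nabla f|^2+2\chi\zeta|\nabla_zf|^2-2\chi\zeta'|w|^{-1}|\partial_Wf|^2-2\zeta\,\pi_f(W,\nabla\chi).
\]
By \eqref{smallderiv}, the last three terms have integral $o(1)$. The first term is nonpositive, so
\begin{equation}\label{annulus}
E^f\big[\{|z|<3,\ \ell/4<|w|<3\}\big]=o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: Making $f$ constant on the side of a tube.}
Let $G=\{|z|\le2,\ \ell/2\le|w|\le2\ell\}$. By \eqref{annulus}, $\theta(y,c\ell s)=o(1)$ for every $y\in G$, so Theorem \ref{eps} applies on these balls. The set $G$ is connected, and any two of its points are joined by a chain of half-size balls whose number is bounded in terms of $\ell$. Hence there is $Q\in Y$ with $\sup_Gd(f,Q)=o(1)$.

Let $0\le\chi_1\le1$ be supported in $G$, with $|\nabla\chi_1|\le C/\ell$ and with $\chi_1=1$ on $\{|z|\le1,\ 3\ell/4\le|w|\le3\ell/2\}$. On $G$, let $f_1$ be the point a fraction $\chi_1$ of the way along the geodesic from $f$ to $Q$. Outside $G$, let $f_1=f$. By triangle comparison,
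\[
|\nabla f_1|\le C|\nabla f|+Cd(f,Q)|\nabla\chi_1|\quad\text{on }G.
\]
Thus $E^{f_1}[G]=o(1)$.

\smallskip\noindent\emph{Step 4: Emptying the tube.}
By Fubini's theorem there is $t_0\in(\frac12,1)$ such that $f_1$ restricts to a Sobolev map on $\Sigma=\{|z|=t_0,\ |w|<\ell\}$, this restriction agrees with the trace, and $\int_\Sigma|\nabla f_1|^2\le C\Lambda$. Put
\[
T=\{|z|<t_0,\ |w|<\ell\},\qquad t(z)=1-(t_0-|z|)/\ell .
\]
Let $v=f_1$ outside $T$, and for $(z,w)\in T$ let
\[
v(z,w)=\begin{cases}f_1\big(t_0z/|z|,\ w/t(z)\big)&\text{if }|w|<\ell\,t(z),\\ Q&\text{otherwise.}\end{cases}
\]
The traces match on $\partial T$ and on $\{|w|=\ell\,t(z)\}$, because $f_1=Q$ near $\{|z|\le1,\ |w|=\ell\}$.

On the set $\{|w|<\ell\,t(z)\}$ we have $|z|\ge\frac14$, $0<t\le1$ and $|w|\,|\nabla t|\le t$. The chain rule gives
\[
|\nabla v|^2(z,w)\le Ct^{-2}|\nabla f_1|^2(t_0z/|z|,\,w/t).
\]
Since $Z$ is two-dimensional, the substitution $w=tw'$ cancels the factor $t^{-2}$. The variable $|z|$ ranges over an interval of length $\ell$, so
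\[
E^v[T]\le C\ell\int_\Sigma|\nabla f_1|^2\le C\ell\Lambda .
\]
The map $v$ is locally Sobolev off the set $\{|z|=t_0-\ell,\ w=0\}$. This set has dimension $n-3$ and is removable for maps of finite energy. So $v$ is a competitor, and it equals $f$ outside $T\cup G$. By \eqref{am2},
\[
E^f[T]\le E^v[T]+E^{f_1}[G]+o(1)\le C\ell\Lambda+o(1).
\]

Together with \eqref{annulus}, this bounds the energy of $f$ on $\{|z|<\frac12,\ |w|<\frac12\}$, and gives
\[
\theta(x,cs)\le C\ell\Lambda+o(1).
\]
Choose $\ell$ and then $\eta$ so that the right side is at most $\varepsilon$. By \eqref{rf}, $r_f(x)\ge cs\ge\kappa\sigma$, where $\kappa$ depends only on $\Lambda$ and structural constants.
\end{proof}

\subsection{The covering argument}

Fix a compact set $K\subset\Omega$ and let $r_0=\frac12\min\{1,\dist(K,X\setminus\Omega)\}$. By Corollary \ref{morrey},
\[
\theta(y,\sigma)\le\Lambda:=1+Cr_0^{2-n}E_g^f[\Omega]\quad\text{if }\dist(y,K)\le r_0\text{ and }\sigma\le r_0 .
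\]
Let $\delta$ and $\kappa$ be the constants of Proposition \ref{invariant} for this $\Lambda$. Let $\eta\le\frac14$ be a power of $\frac12$, put $\sigma_j=\eta^j$, and let $0<\delta_0<\min\{\eta,\kappa\}/2$.

We call an index $j\ge0$ \emph{good} for $x\in K$ if $4L\sigma_j\le\min\{\delta,r_0\}$ and there is a point $x'$, called a \emph{center} for $x$, such that
\[
|x-x'|\le\delta_0\sigma_j,\qquad R(x')\ge4L\sigma_j,\qquad\Psi(x',4\sigma_j)\le\delta_0 .
\]
The first two of these conditions make $(x',4\sigma_j)$ conical. An index that is not good is \emph{bad}.

\begin{lemma}\label{fewbad}
Each $x\in K$ has at most $N$ bad indices, where $N$ depends only on $\delta_0$, $\Lambda$, $r_0$ and structural constants.
\end{lemma}

\begin{proof}
For $0\le k\le n$ let $x_k$ be a point of $X^{(k)}$ nearest to $x$, and let $s_k=|x-x_k|$. Thus $s_n=0$. Let $M$ be a large structural constant. Discard the indices $j$ for which $\max\{M,4L\}\sigma_j>\min\{\delta,r_0\}$, and those for which some $s_k$ lies in $(\delta_0\sigma_j,M\sigma_j)$. The number of discarded indices is bounded.

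For each remaining $j$, let $k$ be the least integer with $s_k\le\delta_0\sigma_j$. Then $\dist(x_k,X^{(k-1)})\ge(M-1)\sigma_j$. By \eqref{Rbound}, $R(x_k)\ge4L\sigma_j$ if $M$ is large enough. So $j$ is good unless $\Psi(x_k,4\sigma_j)>\delta_0$.

Fix $k$ and apply Lemma \ref{monolemma} at $x_k$, starting from the largest of the radii $4\sigma_j$ associated with $k$. It shows that $\Psi(x_k,4\sigma_j)>\delta_0$ for at most $C\Lambda/\delta_0$ of these indices.
\end{proof}

\begin{lemma}\label{split}
There is a structural constant $C_1$ such that the following holds if $\delta_0$ is small enough in terms of $\eta$ and $\Lambda$. Let $B$ be a ball of radius $\sigma_j$. The set
\[
F=\{x\in K\cap B:\ j\text{ is good for }x,\ r_f(x)\le\kappa\sigma_j/2\}
\]
is covered by $C_1\eta^{3-n}$ balls of radius $\sigma_{j+1}$.
\end{lemma}

\begin{proof}
Choose a center for each point of $F$, and let $F'$ be the set of these centers. Its diameter is at most $3\sigma_j$. If $x',x''\in F'$, then $|x'-x''|<R(x')$, so the carrier of $x'$ is a face of the carrier of $x''$. By symmetry, all points of $F'$ have the same carrier $A$.

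We claim that $F'$ lies within distance $\eta\sigma_j$ of an affine subspace of dimension at most $n-3$ in the affine span of $A$. If not, there are $x_0,\dots,x_{n-2}\in F'$ such that each $x_i$ with $i\geq1$ is at distance more than $\eta\sigma_j$ from the affine span of its predecessors. Let $V$ be the span of the vectors $x_i-x_0$.

On $B_{x_0}(\sigma_j)\subset B_{x_i}(4\sigma_j)$ we have $x_i-x_0=(y-x_0)-(y-x_i)$. Therefore
\[
\int_{B_{x_0}(\sigma_j)}|\partial_{x_i-x_0}f|^2\le2(4\sigma_j)^n\big(\Psi(x_0,4\sigma_j)+\Psi(x_i,4\sigma_j)\big)\le C\delta_0\sigma_j^n .
\]
Every unit vector $v\in V$ is a linear combination of the $x_i-x_0$ with coefficients at most $C(\eta)/\sigma_j$. So, for small $\delta_0$,
\[
\sigma_j^{2-n}\int_{B_{x_0}(\sigma_j)}|\partial_vf|^2\le C(\eta)\delta_0\le\delta .
\]
Proposition \ref{invariant} gives $r_f(x_0)\ge\kappa\sigma_j$. A point $x\in F$ with center $x_0$ then has $r_f(x)\ge(\kappa-\delta_0)\sigma_j>\kappa\sigma_j/2$. This contradiction proves the claim.

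It follows that $F'$ is covered by $C_1\eta^{3-n}$ balls of radius $\eta\sigma_j/2$. Since $\delta_0<\eta/2$, the concentric balls of radius $\sigma_{j+1}$ cover $F$.
\end{proof}

\begin{proposition}\label{cover}
For $\beta>0$ and $0<r<1$, the set $\{x\in K:r_f(x)\le r\}$ is covered by $C'r^{3-n-\beta}$ balls of radius $r$. The constant $C'$ depends only on $\beta$, $\Lambda$, $r_0$ and structural constants.
\end{proposition}

\begin{proof}
Enlarge $C_1$ so that every ball of radius $\sigma_j$ is covered by $C_1\eta^{-n}$ balls of radius $\sigma_{j+1}$. Choose $\eta$ with $C_1\le\eta^{-\beta/2}$. Then choose $\delta_0$ as in Lemma \ref{split} and $N$ as in Lemma \ref{fewbad}.

For $l\ge0$, divide the set $\{x\in K:r_f(x)\le\kappa\sigma_l/2\}$ into classes according to which of the indices $0,\dots,l-1$ are bad. There are at most $(l+1)^N$ classes. Cover a class by $C$ balls of radius $\sigma_0=1$, and refine the cover one index at a time. By Lemma \ref{split}, a good index multiplies the number of balls by at most $C_1\eta^{3-n}$. A bad index multiplies it by at most $C_1\eta^{-n}$. The whole set is thus covered by at most
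\[
C(l+1)^NC_1^{\,l}\,\eta^{(3-n)l-3N}\le C'\sigma_l^{\,3-n-\beta}
\]
balls of radius $\sigma_l$.

If $r\le\kappa/2$, take the largest $l$ with $r\le\kappa\sigma_l/2$, and cover each of these balls by a bounded number of balls of radius $r$. If $r>\kappa/2$, the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (1) follows from Theorem \ref{eps} and the definition of $S$. If $n=2$, then $\theta(x,r)=E_g^f[B_x(r)]\to0$ as $r\to0$. So $S=\emptyset$ by \eqref{rf}, and item (3) follows from item (1).

Let $n\ge3$. The covering estimate in item (2) is contained in Proposition \ref{cover}, and it implies the bound on the Hausdorff dimension. The same proposition gives
\[
\mu_g\big(\{x\in K:r_f(x)\le r\}\big)\le CC'r^{3-\beta}.
\]
Hence $1/r_f\in L^p(K)$ for every $p<3$. If $K$ does not meet $X^{(n-2)}$, the Lipschitz estimate of Theorem \ref{eps} shows that
\[
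|\nabla f|\le\frac{C}{\min\{r_f,\ \dist(K,X^{(n-2)})\}}\quad\text{almost everywhere on }K.
\]
This proves item (3).

Finally let $n=3$, and suppose that points $x_j\in S\setminus\{x\}$ converge to $x\in\Omega$. Take $K$ to be a compact neighborhood of $x$, with $\Lambda,\delta,\kappa$ as above. Put $r_j=|x_j-x|$. After passing to a subsequence, $(x_j-x)/r_j$ converges to a unit vector $v$ in the local model at $x$.

Let $y_j=x+r_jv$, so that $|x_j-y_j|=o(r_j)$. For large $j$ the points $y_j$ have a common carrier, and $v$ is tangent to it. By \eqref{Rbound}, $R(y_j)\ge c_vr_j$ with $c_v>0$ independent of $j$. So for a small fixed $t\in(0,1)$ and all large $j$, the pair $(y_j,tr_j)$ is conical. On $B_{y_j}(tr_j)$ we have $r_jv=(y-x)-(y-y_j)$, and therefore
\[
(tr_j)^{-1}\int_{B_{y_j}(tr_j)}|\partial_vf|^2\le16\,t^{-1}\Psi(x,2r_j)+2t^2\Psi(y_j,tr_j).
\]
By Lemma \ref{monolemma}, $\Psi(y_j,tr_j)\le C\Lambda$, and $\Psi(x,\sigma)\to0$ as $\sigma\to0$. If we fix $t$ small enough, the right side is at most $\delta$ for all large $j$.

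Proposition \ref{invariant}, with $V=\R v$, gives $r_f(y_j)\ge\kappa tr_j$. Hence $r_f(x_j)\ge\kappa tr_j-o(r_j)>0$ for large $j$. This contradicts $x_j\in S$, so $S$ is discrete.
\end{proof}

\end{document}
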